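\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{Causal fundamental solutions on static spacetimes with timelike boundary: a short proof and a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a theorem of Dappiaggi, Drago and Ferreira, which associates unique advanced and retarded fundamental solutions to every semibounded, self-adjoint boundary condition for the wave operator on a static spacetime with timelike boundary. We show that one of its assertions, the causal support property, is false in this generality. We prove all the others as stated, and we prove that the support property holds if and only if the boundary condition obeys the IMS localization formula. This is the case for Dirichlet, Neumann and Robin conditions of either sign. The proof of causality consists of one estimate for the resolvent at real points and of one exponential series. It needs no local energy estimate, no regularity up to the boundary and no complex analysis.
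\end{abstract}

\section{Introduction}

On a globally hyperbolic spacetime the wave operator has exactly one advanced and one retarded fundamental solution, {\it cf.} \cite{BGP}. Their supports lie in the light cones, which is what makes spacelike separated observables commute in the associated quantum field theory. In the presence of a timelike boundary the fundamental solutions depend on a boundary condition, and one has to ask which conditions preserve this property.

For static backgrounds the question was addressed in \cite{DDF}. There the wave operator is reduced to $\square=\partial_t^2+A$, with $A$ elliptic, and self-adjoint extensions $A_\Theta$ of $A$ are labelled by self-adjoint operators $\Theta$ on the boundary. The main result, \cite[Th.~30]{DDF}, states that, whenever $A_\Theta$ is bounded from below, the kernel $A_\Theta^{-1/2}\sin[A_\Theta^{1/2}(t-t')]$ yields Green's operators which are unique, take values in $C^\infty(\R,\bigcap_kD(A_\Theta^k))$, obey the boundary condition and have causal support.

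Our goal is a simple proof of this result. We must say at the outset that {\em the theorem cannot be proved as printed, because its support statement is false}. It fails already for $\Theta=0$ on an interval, see Example \ref{Ex:counter}. What we prove, in Theorem \ref{Th:main}, is the following. All the other assertions hold for every semibounded extension, and so does the support property until the wave reaches the boundary. The full support property holds precisely for the extensions which obey a Leibniz-type identity, the IMS formula \eqref{eq:IMS}. For the usual boundary conditions this identity is checked in one line. Since it is necessary, we obtain the original conclusion in every case in which it is true.

The argument for causality is short. The resolvent at $-s^2$ is the Laplace transform of the wave propagator. The IMS formula shows that, for large real $s$, its matrix elements between sets at distance $r$ are $O(e^{-rs})$. A function whose Laplace transform decays at this rate vanishes on $[0,r]$.

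Two routes to causality are established in the literature. The first is by local energy estimates. It is followed in \cite{DDF}, in \cite{KPS} for metric graphs under a sign condition, and in \cite{CDJ} for Robin conditions on backgrounds which, unlike ours, need not be static. It requires control of traces and of boundary fluxes. The second, which is the simplest known to us and the closest to ours, is due to Sikora \cite{Sikora}, see also \cite[Th.~3.4]{CS}. For a non-negative operator one proves a Davies--Gaffney bound for the heat semigroup, continues it to complex times by the Phragm\'en--Lindel\"of theorem, passes to waves by Hadamard's transmutation formula and concludes with the Paley--Wiener theorem. We keep the idea of deducing finite speed from an exponentially weighted $L^2$ bound. By placing the weight on the resolvent, we dispense with the heat semigroup, with the three tools just named and with non-negativity.

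The individual ingredients are classical. The spectral construction goes back at least to Wald \cite{Wald}, the IMS formula is taken from the theory of Schr\"odinger operators \cite[Th.~3.2]{CFKS}, the weighted estimate is of the type of Combes--Thomas and Agmon \cite{CT,Agmon}, and the series is Phragm\'en's \cite{Phragmen}. That non-local boundary conditions can spoil causality was shown by Kurasov and Posilicano for point interactions \cite{KP} and by B\"ar and Gehring for Dirac operators \cite{BG}. Our universal support bound is modelled on theirs. Related links between finite speed and the order of an operator appear in \cite{Berman,MM}. We have not found the present criterion in the literature.

\vskip .2cm

We proceed as follows. Sections \ref{Sec:geometry} and \ref{Sec:spaces} fix the setting. Section \ref{Sec:extensions} introduces the boundary conditions and the IMS formula. Section \ref{Sec:fundamental} contains the counterexample, the main theorem and its proof, except for the necessity of the criterion, which is established in Section \ref{Sec:necessity}. In Section \ref{Sec:Robin} we apply the criterion to conditions of Robin type. No result of \cite{DDF} is used in the proof of the main theorem.

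\subsection{Geometric data}\label{Sec:geometry}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $m\geq1$ with smooth, non-empty boundary and with interior $\mathring M$. We assume that it is complete for its intrinsic distance $d$. We set
\[
N\doteq\R\times M,\qquad h\doteq-\dd t^2+g,\qquad \square\doteq\partial_t^2+A,\qquad A\doteq\Delta_g+V,
\]
where $\Delta_g=-\operatorname{div}\nabla$ and $V\in C^\infty(M;\R)$. This includes the setting of \cite[Th.~30]{DDF}, which is formulated after a conformal rescaling: our $g$ is the metric called $\beta^{-1}g$ there. Bounded geometry will be needed only in the examples.

Causal curves are understood to be locally Lipschitz. By the Hopf--Rinow theorem for length spaces \cite[Sec.~2.5]{BBI}, closed bounded subsets of $M$ are compact and any two points are joined by a shortest path. Hence the causal future and past of a compact set $\Omega\subset N$ are the closed sets
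\begin{equation}\label{eq:J}
J^\pm(\Omega)=\{(t,x)\;|\;\pm(t-t')\geq d(x,y)\text{ for some }(t',y)\in\Omega\}.
\end{equation}
We write $J_*^\pm(\Omega)$ for the larger closed sets obtained by replacing $d$ with
\[
d_*(x,y)\doteq\min\{d(x,y),\;d(x,\partial M)+d(y,\partial M)\}.
\]
They describe signals which, on reaching the boundary, may be re-emitted at once from any of its points. For subsets of $M$, both $d$ and $d_*$ denote the infimum over pairs of points.

\subsection{Function spaces}\label{Sec:spaces}

Let $\mathsf H\doteq L^2(M,\dd\mu_g)$, with scalar product $(\,|\,)$ linear in the second entry. We denote by $\mathcal D(\mathring M)$ and $\mathcal D(\mathring N)$ the test functions supported in the interior, and by $\Lip(M)$ the bounded, real-valued Lipschitz functions, which act on $\mathsf H$ by multiplication. For $\chi\in\Lip(M)$ and $u\in H^1_{\mathrm{loc}}(\mathring M)$ the Leibniz rule gives, almost everywhere,
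\begin{equation}\label{eq:Leibniz}
|\nabla(\chi u)|^2=\re\langle\nabla(\chi^2u),\nabla u\rangle+|u|^2|\nabla\chi|^2.
\end{equation}

\section{Boundary conditions and the localization formula}\label{Sec:extensions}

\subsection{Semibounded extensions}

From now on $B$ is a self-adjoint extension of $A|_{\mathcal D(\mathring M)}$ such that $B\geq-\omega^2$ for some $\omega\geq0$. In \cite{DDF} one has $B=A_\Theta\doteq A^*|_{\ker(\gamma_1-\Theta\gamma_0)}$, where $\gamma_0,\gamma_1$ are the maps of a boundary triple. The boundary condition $\gamma_1u=\Theta\gamma_0u$ then just means that $u\in D(B)$, so the choice of the triple plays no role in our proof.

We set $H^\infty_B\doteq\bigcap_kD(B^k)$, with the seminorms $\|B^k\cdot\|$. We call $q$ the closed form of $B$, with domain $Q=D(|B|^{1/2})$, and we put $q(v)=+\infty$ for $v\notin Q$. The spectral theorem defines the bounded, strongly continuous families
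\[
\mathsf S(t)\doteq B^{-1/2}\sin(tB^{1/2}),\qquad\mathsf C(t)\doteq\cos(tB^{1/2}),
\]
which commute with $B$ and satisfy $\|\mathsf S(t)\|\leq|t|e^{\omega|t|}$ and $\|\mathsf C(t)\|\leq\cosh(\omega t)$. It also gives $\dot{\mathsf S}v=\mathsf Cv$ for $v\in\mathsf H$, $\dot{\mathsf C}v=-\mathsf SBv$ for $v\in D(B)$, and
\begin{equation}\label{eq:Laplace}
\int_0^\infty e^{-st}\,\mathsf S(t)v\,\dd t=(B+s^2)^{-1}v,\qquad s>\omega,\quad v\in\mathsf H.
\end{equation}

\subsection{Localizable extensions}

\begin{Definition}\label{Def:localizable}
We call $B$ {\bf localizable} if, for all $\chi\in\Lip(M)$ and $u\in D(B)$, it obeys the IMS formula
\begin{equation}\label{eq:IMS}
q(\chi u)=\re(\chi^2u|Bu)+\|u\nabla\chi\|^2.
\end{equation}
\end{Definition}

\begin{Example}\label{Ex:local}
Suppose that $Q\subseteq H^1(M)$ is stable under multiplication by $\Lip(M)$ and that, for a real function $\kappa$,
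\[
q(u)=\int_M\big(|\nabla u|^2+V|u|^2\big)+\int_{\partial M}\kappa|u|^2.
\]
Then $(\chi^2u|Bu)=q(\chi^2u,u)$, and \eqref{eq:IMS} is the integral of \eqref{eq:Leibniz}, since the terms with $V$ and $\kappa$ are the same on both sides. Thus Dirichlet, Neumann, Robin and mixed conditions are localizable, whatever the sign of $\kappa$.
\end{Example}

\noindent In the interior the formula is automatic, so that it constrains only the boundary condition:

\begin{lemma}\label{Lem:interior}
For every $B$, equation \eqref{eq:IMS} holds for $\chi\in\Lip(M)$ and $u\in D(B)$ if, for some $c\in\R$, the function $(\chi-c)u$ has compact support in $\mathring M$.
\end{lemma}

\begin{proof}
Since $Au=Bu\in\mathsf H$ as distributions, interior elliptic regularity gives $u\in H^1_{\mathrm{loc}}(\mathring M)$. Let $\eta=\chi-c$. Both $\eta u$ and $\eta^2u$ are $H^1$-limits of test functions supported in a fixed compact subset of $\mathring M$. As $q$ is closed, it follows that $\eta u\in Q$ and
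\[
q(\eta u)=\int_M\big(|\nabla(\eta u)|^2+V\eta^2|u|^2\big),\qquad
(\eta^2u|Bu)=\int_M\big(\langle\nabla(\eta^2u),\nabla u\rangle+V\eta^2|u|^2\big).
\]
By \eqref{eq:Leibniz}, equation \eqref{eq:IMS} holds for $\eta$. Adding $c^2(u|Bu)+2c\re(\eta u|Bu)$ to both sides gives it for $\chi$.
\end{proof}

\section{Fundamental solutions and their support}\label{Sec:fundamental}

We keep the sign convention of \cite{DDF}, in which $\mathsf G^-$ propagates to the future.

\begin{Definition}\label{Def:Green}
For $f\in\mathcal D(\mathring N)$ we set
\begin{equation}\label{eq:G}
[\mathsf G^\pm f](t)\doteq\int_0^\infty\mathsf S(\tau)f(t\pm\tau)\,\dd\tau.
\end{equation}
We call $B$ {\bf causal} if $\supp(\mathsf G^\pm f)\subseteq J^\mp(\supp f)$ for all $f\in\mathcal D(\mathring N)$.
\end{Definition}

\noindent Since $\mathsf S$ is odd, these operators have the kernels $\mathcal G^-=\theta(t-t')\mathcal G$ and $\mathcal G^+=-\theta(t'-t)\mathcal G$ of \cite[Th.~30]{DDF}, where
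\[
\mathcal G(f_1,f_2)=\int_{\R^2}\big(f_1(t)\,\big|\,\mathsf S(t-t')f_2(t')\big)\,\dd t\,\dd t'.
\]
Before stating the theorem we show that semiboundedness does not imply causality.

\begin{Example}\label{Ex:counter}
Let $M=[0,1]$ and $A=-\partial_x^2$. Take the boundary triple of \cite[Rem.~26]{DDF} with $\lambda=0$, and take $\Theta=0$. The condition $\gamma_1u=0$ says that $u$ minus its affine interpolant has zero derivative at both endpoints. Hence $B=A_\Theta$ has domain
\begin{equation}\label{eq:Krein}
\{u\in H^2(0,1)\;|\;u'(0)=u'(1)=u(1)-u(0)\}.
\end{equation}
This is the Krein--von Neumann extension \cite{AS}. In terms of the plain traces $(u(0),u(1))$ and $(u'(0),-u'(1))$ it corresponds to the Hermitian matrix $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. By the Cauchy--Schwarz inequality $(u|Bu)=\|u'\|^2-|u(1)-u(0)|^2\geq0$, so the hypotheses of \cite[Th.~30]{DDF} are met.

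Let $f\geq0$ be a non-zero test function supported in $(0,\frac18)\times(0,\frac18)$. Suppose, as that theorem asserts, that some $u\in C^\infty(\R,D(B))$ solves $\square u=f$ with $\supp u\subseteq J^+(\supp f)$. For $t<\frac12$ the function $u(t)$ vanishes near $x=1$, and \eqref{eq:Krein} forces $u(t,0)=\partial_xu(t,0)=0$. The extension of $u$ by zero therefore solves $\square u=f$ on $(-\infty,\frac12)\times\R$ and vanishes for $t<0$. Since $\supp f$ lies in the past cone of $(\frac14,0)$, d'Alembert's formula gives $u(\frac14,0)=\frac12\int f>0$, a contradiction.
\end{Example}

\begin{remark}
The gap in \cite{DDF} lies in the derivative of the local energy on the slices $K_t$. The flux through $\partial K_t$ is absorbed there by the terms due to the shrinking of $K_t$. The portion of $\partial K_t$ lying in $\partial M$ does not move, and the flux through it is left uncontrolled. Counterexamples in every dimension are given in Section \ref{Sec:Robin}.
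\end{remark}

\begin{theorem}\label{Th:main}
Let $B$ be any self-adjoint extension of $A|_{\mathcal D(\mathring M)}$ which is bounded from below, and let $f\in\mathcal D(\mathring N)$. Then:
\begin{enumerate}
\item The maps $\mathsf G^\pm\colon\mathcal D(\mathring N)\to C^\infty(\R,H_B^\infty)$ are continuous and $\square\mathsf G^\pm f=\mathsf G^\pm\square f=f$. In particular, if $B=A_\Theta$, then $\gamma_1(\mathsf G^\pm f)=\Theta\gamma_0(\mathsf G^\pm f)$.
\item $\mathsf G^\pm f$ is the only $\mathsf H$-valued distribution $u$ on $\R$ which vanishes for large $\pm t$ and satisfies $\partial_t^2(v|u)+(Bv|u)=(v|f)$ for all $v\in D(B)$.
\item $\supp(\mathsf G^\pm f)\subseteq J_*^\mp(\supp f)$.
\item $B$ is causal if and only if it is localizable.
\end{enumerate}
Consequently, advanced and retarded Green's operators with the boundary condition $B$ and with causal support exist if and only if $B$ is localizable. In that case they are unique and given by \eqref{eq:G}.
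\end{theorem}

\noindent The support statements rest on two lemmas. The first is classical, {\it cf.} \cite{Phragmen} and \cite[Ch.~VI.5]{Yosida}, and we include its proof.

\begin{lemma}\label{Lem:Phragmen}
Let $s_0>0$ and let $F\colon[0,\infty)\to\mathbb C$ be continuous, with $e^{-s_0t}F(t)$ integrable. If $\widehat F(s)\doteq\int_0^\infty e^{-st}F(t)\,\dd t$ satisfies $|\widehat F(s)|\leq Ce^{-rs}$ for all real $s\geq s_0$, then $F=0$ on $[0,r)$.
\end{lemma}

\begin{proof}
Let $0<T<r$ and $s\geq s_0$. Expanding the exponential, with absolute convergence,
\[
\int_0^\infty\Big[1-\exp\big(-e^{s(T-t)}\big)\Big]F(t)\,\dd t=\sum_{k\geq1}\frac{(-1)^{k-1}}{k!}\,e^{ksT}\,\widehat F(ks).
\]
The right hand side is bounded in modulus by $C[\exp(e^{-s(r-T)})-1]$, which tends to $0$ as $s\to\infty$. The bracket on the left lies between $0$ and $e^{s_0(T-t)}$. It tends to $1$ for $t<T$ and to $0$ for $t>T$. By dominated convergence $\int_0^TF=0$, and it remains to differentiate in $T$.
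\end{proof}

\begin{lemma}\label{Lem:key}
Let $a,b\in\mathcal D(\mathring M)$ and let $\phi\in\Lip(M)$ satisfy $|\nabla\phi|\leq1$, $\phi=0$ on $\supp a$ and $\phi=r$ on $\supp b$. If \eqref{eq:IMS} holds for all $u\in D(B)$ and all $\chi=e^{\lambda\phi}$, $\lambda\geq0$, then $(b|\mathsf S(t)a)=0$ for $0\leq t<r$.
\end{lemma}

\begin{proof}
For $s\geq1+\omega^2$ let $u=(B+s^2)^{-1}a$ and $\chi=e^{(s-1)\phi}$. Since $Bu=a-s^2u$, $\chi a=a$ and $|\nabla\chi|\leq(s-1)\chi$, equation \eqref{eq:IMS} gives
\[
-\omega^2\|\chi u\|^2\leq q(\chi u)\leq\|\chi u\|\,\|a\|-s^2\|\chi u\|^2+(s-1)^2\|\chi u\|^2.
\]
As $2s-1-\omega^2\geq1$, we get $\|\chi u\|\leq\|a\|$, and therefore
\[
|(b|u)|\leq\|\chi^{-1}b\|\,\|\chi u\|\leq e^{-(s-1)r}\|a\|\,\|b\|.
\]
By \eqref{eq:Laplace}, $(b|u)$ is the Laplace transform of $(b|\mathsf S(t)a)$, so Lemma \ref{Lem:Phragmen} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
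{\em Existence.} The operators $\partial_t$ and $A$ preserve $\mathcal D(\mathring N)$, while $B$ is closed and commutes with $\mathsf S$. Hence
\[
\partial_t^jB^k\,\mathsf G^\pm f=\mathsf G^\pm\,\partial_t^jA^kf\qquad\text{for all }j,k\geq0.
\]
Together with the bound on $\|\mathsf S\|$, this gives the mapping property, continuity and $\square\mathsf G^\pm f=\mathsf G^\pm\square f$. The boundary condition holds because $[\mathsf G^\pm f](t)\in D(B)$. Finally, integrating
\[
\frac{\dd}{\dd\tau}\Big[\mathsf C(\tau)f(t\pm\tau)\mp\mathsf S(\tau)\dot f(t\pm\tau)\Big]=-\mathsf S(\tau)[\square f](t\pm\tau)
\]
over $\tau\geq0$ gives $\mathsf G^\pm\square f=f$.

{\em Uniqueness.} By the above, $\mathsf G^\pm f$ has the properties listed in item 2. Let $u$ have them too. Let $\Pi_n$ be the spectral projection of $B$ for $[-n,n]$, and let $w$ be the convolution in $t$ of $\Pi_n(u-\mathsf G^\pm f)$ with a test function. Then $w$ is smooth, vanishes on a half-line and solves $\ddot w=-B\Pi_nw$, a linear ordinary differential equation with a bounded coefficient. Thus $w=0$. Since the test function and $n$ are arbitrary, $u=\mathsf G^\pm f$.

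{\em Support.} Let $a,b\in\mathcal D(\mathring M)$ have supports $K,K'$. If $B$ is localizable, Lemma \ref{Lem:key} with $r=d(K,K')$ and $\phi=\min\{d(\cdot,K),r\}$ gives
\begin{equation}\label{eq:speed}
(b|\mathsf S(t)a)=0\qquad\text{for }0\leq t<d(K,K').
\end{equation}
Let $\psi\in\mathcal D(\mathring N)$ be supported outside $J^\mp(\supp f)$. By \eqref{eq:J}, for every $\tau\geq0$ the supports of $\psi(t)$ and of $f(t\pm\tau)$ are at distance greater than $\tau$. Hence $(\psi(t)|[\mathsf G^\pm f](t))=0$ for all $t$, and $B$ is causal.

For item 3 it suffices, by the same reasoning, to prove \eqref{eq:speed} for arbitrary $B$ with $d_*$ in place of $d$. Given $0<r<d_*(K,K')$, write $r=\rho+\rho'$ with $0<\rho<d(K,\partial M)$ and $0<\rho'<d(K',\partial M)$, and put
\[
\phi=\rho-\big(\rho-d(\cdot,K)\big)_++\big(\rho'-d(\cdot,K')\big)_+.
\]
The last two terms have disjoint, compact supports in $\mathring M$. Thus $|\nabla\phi|\leq1$, $\phi=0$ on $K$ and $\phi=r$ on $K'$, while \eqref{eq:IMS} holds for $e^{\lambda\phi}$ by Lemma \ref{Lem:interior}. Lemma \ref{Lem:key} now gives the claim.

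The remaining implication in item 4 is Proposition \ref{Prop:necessity} below.
\end{proof}

\subsection{Necessity of the localization formula}\label{Sec:necessity}

This subsection serves only to show that nothing is lost by assuming localizability. We say that a bounded operator $T$ on $\mathsf H$ has {\em propagation at most} $t>0$ if $1_{E'}T1_E=0$ for all Borel sets with $d(E,E')>t$. We use a slicing argument which is standard in coarse geometry, {\it cf.} \cite{ST}.

\begin{lemma}\label{Lem:commutator}
If $T$ has propagation at most $t$ and $\chi\in\Lip(M)$ is $L$-Lipschitz, $L>0$, then $[\chi,T]$ has propagation at most $t$ and $\|[\chi,T]\|\leq8Lt\|T\|$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $\delta=2Lt$, let $P_j$ be the indicator function of $\{j\delta\leq\chi<(j+1)\delta\}$ and let $\chi_0=\delta\sum_jjP_j$. Since $P_jTP_k=0$ for $|j-k|\geq2$,
\[
[\chi_0,T]=\delta\sum_jP_{j+1}TP_j-\delta\sum_jP_jTP_{j+1}.
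\]
By orthogonality this has norm at most $2\delta\|T\|$. The same bound holds for $[\chi-\chi_0,T]$, because $|\chi-\chi_0|\leq\delta$.
\end{proof}

\begin{proposition}\label{Prop:necessity}
If $B$ is causal, then it is localizable.
\end{proposition}

\begin{proof}
Let $a,b\in\mathcal D(\mathring M)$ and $0<t<d(\supp a,\supp b)$. Pair $\mathsf G^-(\varrho\otimes a)$ with $\varrho'\otimes b$, where $\varrho,\varrho'\in\mathcal D(\R)$ concentrate to the Dirac measures at $0$ and at $t$. Causality gives $(b|\mathsf S(t)a)=0$, and differentiation gives $(b|\mathsf C(t)a)=0$. Sets at distance greater than $t$ have open neighbourhoods $U,U'$ with the same property, and $\mathcal D(U\cap\mathring M)$ is dense in $L^2(U)$, and likewise for $U'$. Hence, for $0<t\leq1$, the bounded self-adjoint operator
\[
B_t\doteq2t^{-2}\big(\mathbb I-\mathsf C(t)\big)
\]
has propagation at most $t$, and $\|B_t\|\leq4t^{-2}\cosh\omega$. Fix $\chi\in\Lip(M)$. Applying Lemma \ref{Lem:commutator} twice, we see that $D_t\doteq-\frac12[\chi,[\chi,B_t]]$ is bounded uniformly in $t$. Expanding the commutators,
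\begin{equation}\label{eq:IMSt}
(\chi u|B_t\chi u)=\re(\chi^2u|B_tu)+(u|D_tu),\qquad u\in\mathsf H.
\end{equation}

We now let $t\to0$. On $[-\omega^2,\infty)$ the functions $2t^{-2}(1-\cos t\sqrt\mu)$ converge to $\mu$, are bounded in modulus by $|\mu|\cosh\omega$, and are non-negative for $\mu\geq0$. By dominated convergence and Fatou's lemma,
\[
B_tu\to Bu\quad\text{for }u\in D(B),\qquad(v|B_tv)\to q(v)\in\R\cup\{+\infty\}\quad\text{for }v\in\mathsf H.
\]
For $u\in\mathcal D(\mathring M)$, a comparison of \eqref{eq:IMSt} with Lemma \ref{Lem:interior} shows that $(u|D_tu)\to\|u\nabla\chi\|^2$. By density and the uniform bound on $D_t$, this limit holds for all $u\in\mathsf H$. For $u\in D(B)$, the limit of \eqref{eq:IMSt} is therefore \eqref{eq:IMS}.
\end{proof}

\subsection{Boundary conditions of Robin type}\label{Sec:Robin}

Assume now, as in \cite{DDF}, that $(M,g)$ is of bounded geometry and that $V$ is bounded. The trace $\Gamma\colon H^s(M)\to L^2(\partial M)$ is continuous with dense range for $s>\frac12$ \cite{GS}. By interpolation, $\|\Gamma u\|^2\leq\epsilon\|\nabla u\|^2+C_\epsilon\|u\|^2$ for every $\epsilon>0$. Hence, for any bounded self-adjoint operator $\vartheta$ on $L^2(\partial M)$, the form
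\[
q(u)=\int_M\big(|\nabla u|^2+V|u|^2\big)+(\Gamma u|\vartheta\Gamma u),\qquad Q=H^1(M),
\]
is closed and bounded from below. Its operator $B_\vartheta$ realizes the condition $-\nabla_nu=\vartheta\Gamma u$, where $n$ is the outward unit normal.

\begin{proposition}\label{Prop:Robin}
$B_\vartheta$ is causal if and only if $\vartheta$ is the multiplication by a function.
\end{proposition}

\begin{proof}
By \eqref{eq:Leibniz}, the two sides of \eqref{eq:IMS} differ by $-\frac12(\Gamma u|[\chi,[\chi,\vartheta]]\Gamma u)$. Since $D(B_\vartheta)$ is dense in $H^1(M)$, its traces are dense in $L^2(\partial M)$. By Theorem \ref{Th:main}, causality is thus equivalent to $[\chi,[\chi,\vartheta]]=0$ for all $\chi\in\Lip(M)$. Multiplication operators satisfy this. Conversely, it implies $e^{is\chi}\vartheta e^{-is\chi}=\vartheta+is[\chi,\vartheta]$. The left hand side is bounded in $s\in\R$, so $[\chi,\vartheta]=0$. Then $\vartheta$ commutes with all test functions on $\partial M$, hence with the maximal Abelian algebra $L^\infty(\partial M)$, and so it belongs to that algebra.
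\end{proof}

\begin{remark}
Each $B_\vartheta$ is one of the operators $A_\Theta$ of \cite{DDF}. Indeed, a self-adjoint extension $B$ has this form exactly when $\gamma_1$ vanishes on $D(B)\cap\ker\gamma_0$ \cite[Sec.~2.1]{BHS}. For the triple of \cite{DDF}, this asks that $\nabla_nu=0$ on $\partial M$ for all $u\in D(B)\cap H^2(M)\cap H^1_0(M)$, which follows from $-\nabla_nu=\vartheta\Gamma u$. Thus the original theorem holds for all Robin conditions with a bounded coefficient, and it fails for some $\Theta$ on every such $M$ whose boundary has more than one point.
\end{remark}

\begin{Example}
A boundary condition given by a differential operator need not be causal either. On $M=[0,\infty)\times\R^{m-1}$, with $m\geq2$ and $V=0$, consider the closed, non-negative form
\[
q(u)=\|\nabla u\|^2+\|\nabla^\partial\Gamma u\|^2,\qquad Q=\{u\in H^1(M)\;|\;\Gamma u\in H^1(\R^{m-1})\},
\]
where $\nabla^\partial$ is the tangential gradient. This is a static Wentzell condition, of the kind suggested at the end of \cite[Ex.~38]{DDF}. For real $\chi\in C^\infty_{\mathrm c}(M)$, equation \eqref{eq:Leibniz}, used on $M$ and on $\partial M$, shows that the two sides of \eqref{eq:IMS} differ by $\|\Gamma u\,\nabla^\partial\chi\|^2$. Since $D(B)$ is dense in $Q$, this does not vanish for all $u$ and $\chi$. By Theorem \ref{Th:main}, the extension is not causal.
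\end{Example}

\end{document}
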